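\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\title{Derivation of the multifractal law for energy dissipation in shell models of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multifractal prediction for the Reynolds number dependence of the dissipation moments is derived from the equations of motion of two shell models. In every stationary state of the Sabra model, the dissipation is distributed as $\nu^3/\eta^4$ up to a universal factor, $\eta$ being the fluctuating dissipative scale. The predicted exponents then follow at all positive orders from inertial range scaling alone, and a fixed dissipative scale is incompatible with intermittency. In a hierarchical shell model the prediction is proved with no scaling hypothesis. The prefactor is shown to be constant or log-periodic, and the negative order at which the prediction can break down is determined.
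\end{abstract}

\maketitle

A basic question in fully developed turbulence is how viscosity terminates the energy cascade. The energy supplied at the large scale $\ell_0$ is dissipated at a mean rate $\bar\epsilon$ which is believed to remain finite as the viscosity $\nu$ vanishes \cite{Frisch}. We use units in which $\ell_0=\bar\epsilon=1$, so that the Reynolds number is $Re=1/\nu$. In the inertial range the velocity increments have power law moments, $\langle\delta u(\ell)^q\rangle\sim\ell^{\zeta_q}$, with $\zeta_3=1$. Intermittency appears as a departure of the concave function $\zeta_q$ from $q/3$.

In the multifractal model \cite{PF} an increment $\delta u\sim\ell^h$ has probability $\ell^{Z(h)}$, where $Z(h)=\sup_q(\zeta_q-qh)$. The moment of order $q$ is dominated by $h_q=d\zeta_q/dq$. Each increment is supposed to be cut off at its own scale $\eta$ \cite{PV,FV}, where the dissipation is estimated:
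\begin{equation}
\frac{\eta\,\delta u(\eta)}{\nu}\sim1,\qquad
\epsilon\sim\nu\left(\frac{\delta u(\eta)}{\eta}\right)^2 .
\label{rule}
\end{equation}
Averaging over $h$ gives Nelkin's prediction \cite{Nelkin},
\begin{equation}
\langle\epsilon^p\rangle\sim Re^{-\theta_p},\qquad
\theta_p=\inf_h\frac{3ph-p+Z(h)}{1+h}.
\label{nelkin}
\end{equation}
Since $Z(h)\ge\zeta_q-qh$, with equality at $h=h_q$, this is the same as
\begin{equation}
\theta_p=3p-q,\qquad q+\zeta_q=4p .
\label{root}
\end{equation}
Whenever $p$ and $q$ appear together below, $q=q(p)$ is this root. If all increments are instead cut off at a single scale \cite{EG}, the exponent, with the sign convention of (\ref{nelkin}), becomes
\begin{equation}
\tilde\theta_p=\frac{\zeta_{2p}-p\zeta_2}{2-\zeta_2}.
\label{fixed}
\end{equation}

Boffetta, Celani and Roagna \cite{BCR} compared the two predictions with simulations of the Sabra shell model \cite{Sabra} up to $Re=10^8$. Their data agree with (\ref{nelkin}) for $0\le p\le2.5$ and disagree with (\ref{fixed}). They stressed that (\ref{nelkin}) rests on two unproved assumptions: the rule (\ref{rule}), and the validity of multifractal statistics at the dissipative scale itself.

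Relations of this kind were later supported by Navier--Stokes simulations \cite{SSY}. Mailybaev \cite{Mailybaev} obtained the multifractal description of the dissipation range of a shell model from a hidden scaling symmetry, which is assumed and tested numerically. On the rigorous side there are upper bounds on averages of velocity derivatives \cite{CLT,VG}, and comparisons of such bounds with the multifractal model \cite{DG}. These do not determine $\theta_p$.

In this paper we derive (\ref{nelkin}) from the dynamics. For the Sabra model we prove (\ref{rule}) as a statement about distributions, and use it to remove both assumptions, leaving only scaling in the inertial range. We then turn to a hierarchical model, in which inertial range scaling can also be proved and the result is unconditional. Throughout, $C$ and $\gamma$ are positive constants independent of $Re$ which may change from line to line, and $a\asymp b$ means $a/C\le b\le Ca$.

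The model simulated in Ref.~\cite{BCR} is
\begin{equation}
\frac{du_n}{dt}=ik_n\Big(u_{n+2}u_{n+1}^*-\frac14u_{n+1}u_{n-1}^*+\frac18u_{n-1}u_{n-2}\Big)-\nu k_n^2u_n+\frac{I_n}{2u_n^*},
\label{sabra}
\end{equation}
with $k_n=2^n$, $n\ge1$ and $u_0=u_{-1}=0$. The constant inputs $I_n\ge0$ vanish for $n>2$, and $I_1+I_2=1$. The dissipation is $\epsilon=2\nu\sum_nk_n^2|u_n|^2$. By a stationary state we mean any stationary ensemble of solutions with locally bounded energy and finite mean dissipation. The number of shells may be finite or infinite. We shall use only the balance
\begin{equation}
\frac{d|u_n|^2}{dt}=-2J_n+J_{n-1}+J_{n-2}-2\nu k_n^2|u_n|^2+I_n,\qquad
J_n=k_n\,\mathrm{Im}(u_n^*u_{n+1}^*u_{n+2}).
\label{balance}
\end{equation}

As in a real flow, an increment over a distance $\ell$ feels the amplitude of the smaller eddies and the gradient of the larger ones. We therefore set
\begin{equation}
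\delta u(\ell)^2=\sum_n\min(1,k_n^2\ell^2)\,|u_n|^2 .
\label{increment}
\end{equation}
The product $\ell\,\delta u(\ell)$ increases strictly from zero to infinity. Thus for any threshold $R>0$ there is, at each instant, exactly one scale $\eta_R$ with $\eta_R\,\delta u(\eta_R)=R\nu$. Similar instantaneous cutoffs are used in Navier--Stokes regularity theory \cite{CS}. The dimensional estimate of the dissipation at this scale is
\[
\epsilon_R=2\nu\left(\frac{\delta u(\eta_R)}{\eta_R}\right)^2=\frac{2R^2\nu^3}{\eta_R^4}.
\]
Let $g_0=16^{1/3}$ and $w_0=2\nu g_0^2$. The level $w_0<13/Re$ is of the order of the dissipation produced by the large scale gradients alone.

Our first result is the following. \emph{In every stationary state of (\ref{sabra}), for all $\nu>0$, $R>0$ and $w\ge w_0$,}
\begin{equation}
\Prob\big[\epsilon>(4+7R)^2w\big]\;\le\;\Prob\big[\epsilon_R>w\big]\;\le\;\Prob\big[\epsilon>w\big].
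\label{main1}
\end{equation}
The inequality compares quantiles, so it controls both tails. In particular, $\max(\epsilon,w_0)$ and $\max(\epsilon_R,w_0)$ have the same moments of every real order $p$, to within a factor $(4+7R)^{2|p|}$. The case $R=1$ is the rule (\ref{rule}).

To prove (\ref{main1}), let $\kappa_n=\min(k_n,1/\ell)$ and introduce the coarse grained and the full gradient,
\[
G_\ell^2=\frac{\delta u(\ell)^2}{\ell^2}=\sum_n\kappa_n^2|u_n|^2,\qquad G^2=\frac{\epsilon}{2\nu}.
\]
Clearly $G_\ell$ increases to $G$ as $\ell\to0$. This gives $\epsilon_R\le\epsilon$, and hence the right inequality in (\ref{main1}).

Now multiply (\ref{balance}) by $\kappa_n^2$ and sum over $n$. No flux is lost at infinity, because $|J_n|\le CG^2k_n^{-1}\sup_m|u_m|$. The nonlinear terms give $\sum_nJ_n(\kappa_{n+1}^2+\kappa_{n+2}^2-2\kappa_n^2)$. The bracket vanishes unless $k_n=\kappa_n$. It always lies between $0$ and $\frac52\kappa_{n+1}\kappa_{n+2}$, since $1\le\kappa_{n+2}/\kappa_{n+1}\le2$. By H\"older's inequality the sum is at most $\frac52\sum_n(\kappa_n|u_n|)^3\le\frac52G_\ell^3$. The forcing contributes at most $k_2^2=g_0^3$. Keeping only the viscous terms with $k_n\ell>1$, we obtain
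\begin{equation}
\frac{dG_\ell^2}{dt}+\frac{2\nu}{\ell^2}\big(G^2-G_\ell^2\big)\le\frac52G_\ell^3+g_0^3 .
\label{key}
\end{equation}
It follows that $dG_\ell/dt\le2G_\ell^2$ whenever $G_\ell\ge g_0$, as in the usual enstrophy estimate \cite{VG}. Hence
\begin{equation}
\frac1{\max(G_\ell(t),g_0)}\ge\frac1{\max(G_\ell(s),g_0)}-2(t-s),\qquad s<t .
\label{growth}
\end{equation}
Letting $\ell\to0$, the same bound holds for $G$.

Write $w=2\nu g^2$, so that $g\ge g_0$, and choose $\ell^2=R\nu/g$ and $T=1/(4g)$. Then $\epsilon_R>w$ is equivalent to $\eta_R<\ell$, and so to $G_\ell>g$.

Suppose that $G_\ell(0)\le g$. By (\ref{growth}), $G_\ell\le2g$ on $[0,T]$, and integration of (\ref{key}) gives
\[
\int_0^TG^2dt\le4g^2T+\frac{R}{2g}\big(g^2+21g^3T\big)=g\Big(1+\frac{25}8R\Big).
\]
On the other hand, a large gradient cannot appear suddenly. If $\Gamma=G(T)>2g$, then (\ref{growth}) gives $G(T-s)\ge(1/\Gamma+2s)^{-1}$ for $0\le s\le T$. The same integral is then at least $(\Gamma-2g)/2$. In either case $G(T)\le(4+7R)g$.

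We have shown that $\epsilon_R\le w$ at time $0$ implies $\epsilon\le(4+7R)^2w$ at time $T$. By stationarity this is the left inequality in (\ref{main1}).

The threshold in (\ref{main1}) is arbitrary, so the statistics of dissipation can be read off from events on which viscosity has as little direct effect as one wishes. Fix $R$, however large, and restrict the structure functions to these events:
\[
S_r^*(\ell)=\big\langle\delta u(\ell)^r\,\mathbf 1\{\ell\,\delta u(\ell)>R\nu\}\big\rangle .
\]
Let $\zeta_r$ be concave, nondecreasing and differentiable, with $\zeta_3=1$ and $0<\zeta_r<r$ for $r>0$. Then $q>2p$, and so $\theta_p<p$, for all $p>0$. Inertial range scaling consists of two statements:
\begin{align}
S_r^*(\ell)&\le C_r\,\ell^{\zeta_r}&&\text{for all }r>0,\ \ell\le1,\label{upper}\\
S_q^*(\ell)&\ge\ell^{\zeta_q}Re^{-o(1)}&&\text{for }\ell=Re^{-a},\ 0<a<1/(1+h_q).\label{lower}
\end{align}
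The first follows from the usual bound $\langle|u_n|^r\rangle\le C_rk_n^{-\zeta_r}$, on summing $\delta u(\ell)\le\sum_n\min(1,k_n\ell)|u_n|$. The second concerns only scales at which the dominant increment $\ell^{h_q}$ has a local Reynolds number that diverges as a power of $Re$. Nothing is assumed about local Reynolds numbers below $R$.

Our second result is that, \emph{for every $p>0$, condition (\ref{upper}) implies $\langle\epsilon^p\rangle\le Re^{-\theta_p+o(1)}$, and (\ref{upper}) together with (\ref{lower}) implies}
\begin{equation}
\lim_{Re\to\infty}\frac{\ln\langle\epsilon^p\rangle}{\ln Re}=-\theta_p .
\label{main2}
\end{equation}

For the upper bound, take $p'>p$ and $r=q(p')$. The scale chosen above satisfies $\ell^4=2R^2\nu^3/w$, and it is less than one for large $Re$. By (\ref{main1}), Chebyshev's inequality and (\ref{upper}),
\[
\Prob\big[\epsilon>(4+7R)^2w\big]\le\Big(\frac{\ell}{R\nu}\Big)^rS_r^*(\ell)\le C\nu^{-r}\ell^{4p'}\le C\,Re^{-\theta_{p'}}w^{-p'},\qquad w\ge w_0 .
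\]
Integration against $w^{p-1}$ gives $\langle\epsilon^p\rangle\le CRe^{-p}+CRe^{-\theta_{p'}+p'-p}$. Since $\theta_p<p$, it suffices to let $p'$ decrease to $p$.

For the lower bound, $G\ge G_\ell$ gives $\langle\epsilon^p\rangle\ge(2\nu/\ell^2)^pS_{2p}^*(\ell)$. Since $2p<q$, H\"older's inequality gives, for $s>0$,
\[
S_{2p}^*\ge S_q^*\,\big(S_q^*/S_{q+s}^*\big)^{(q-2p)/s}.
\]
Insert (\ref{upper}) and (\ref{lower}) at $\ell=Re^{-a}$, and let first $Re\to\infty$ and then $s\to0$. Using (\ref{root}), the lower limit in (\ref{main2}) is at least $-p+a(q-2p)(1+h_q)$. As $a$ increases to $1/(1+h_q)$ this tends to $q-3p$, which proves (\ref{main2}).

The upper bound alone is enough to decide between (\ref{nelkin}) and (\ref{fixed}). This matters because a model with a fixed cutoff accepts (\ref{upper}) but would deny (\ref{lower}). Let $\sigma$ be the mean slope of the concave function $r+\zeta_r$ on $[2p,q]$. Then
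\[
\theta_p=p-\frac{2p-\zeta_{2p}}{\sigma},\qquad
\tilde\theta_p=p-\frac{2p-\zeta_{2p}}{2-\zeta_2},
\]
and $2-\zeta_2$ is the mean slope of the same function on $[2,3]$. For $0<p<1$ we have $q<3$, so $\sigma>2-\zeta_2$ unless $\zeta_r$ is affine on $[2p,3]$. Hence $\theta_p>\tilde\theta_p$, and the moment predicted by (\ref{fixed}) exceeds our upper bound by a power of $Re$. Thus \emph{under (\ref{upper}), no family of stationary states of (\ref{sabra}) can obey (\ref{fixed}) for all $0<p<1$, unless $\zeta_r=r/3$ for all $r\le3$.}

We have not proved (\ref{upper}) and (\ref{lower}) for the Sabra model, and without them only (\ref{main1}) stands. To obtain the full prediction with no such input, we consider a shell model with spatial structure. Every dyadic subcube $j$ of the unit cube, of side $1/k_n=2^{-n}$, carries a real velocity $u_j$. It interacts with its parent $\hat\jmath$ and its eight children $i$:
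\begin{equation}
\frac{du_j}{dt}=k_nc_ju_{\hat\jmath}^2-\frac{k_{n+1}}8\,u_j\sum_ic_iu_i-\nu k_n^2u_j .
\label{tree}
\end{equation}
For the root, $j=0$, the first term is replaced by a constant force $f>0$. The children of every cube carry the same eight couplings $c_\omega>0$, and an overline will denote the mean over the label $\omega$. The nonlinear terms conserve $\|u\|^2=\sum_j8^{-n}u_j^2$. The dissipation at a point is $\epsilon=\nu\sum_nk_n^2u_{j_n}^2$, summed over the cubes $j_n$ which contain it. Brackets now denote the space average, under which the labels $\omega_1,\omega_2,\dots$ of these cubes are independent and uniform.

This is the model of Katz and Pavlovi\'c \cite{KP}, with the unequal couplings introduced by Bianchi and Morandin \cite{BM}. For $\nu=0$ these authors found a multifractal steady solution; related inviscid solutions are studied in Ref.~\cite{TCA}. Viscous steady states were constructed in Ref.~\cite{BBFM} for equal couplings, in which case there is no intermittency. In our notation the inviscid exponents are
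\begin{equation}
\zeta_q=\frac q3-\log_2\overline{m^{q/3}},\qquad
m_\omega=\frac{c_\omega^{3/2}}{\overline{c^{3/2}}} .
\label{zeta}
\end{equation}
It is convenient to set $\rho_\omega=(m_\omega/16)^{1/3}$, so that $\rho_\omega^3<1/2$ and $\overline{\rho^q}=2^{-q-\zeta_q}$. Equation (\ref{root}) then has one root for every real $p$. We assume only that the typical exponent satisfies $h_0<1$.

Our third result has three parts.

\emph{(i) For every $\nu>0$ the model (\ref{tree}) has a positive steady solution $U$. It attracts every finite energy solution which obeys the energy inequality, and so it is the only stationary state. Its structure functions satisfy $\langle U_{j_n}^q\rangle\asymp k_n^{-\zeta_q}$ for $n\le(\ln Re)/C$.}

\emph{(ii) For every real $p$ with $h_q<1$, and in particular for every $p>0$,}
\begin{equation}
\langle\epsilon^p\rangle=Re^{-\theta_p}\big[F_p(\ln Re)+o(1)\big],
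\label{main3}
\end{equation}
\emph{with $\theta_p$ given by (\ref{nelkin}) and $F_p$ continuous and strictly positive. If the numbers $\ln\rho_\omega$ are integer multiples of a common step, $F_p$ is periodic with that period. Otherwise $F_p$ is a constant.}

\emph{(iii) If all $m_\omega\ge1/4$, part (ii) covers every real $p$. Otherwise $h_q=1$ at some order $p=p_c<0$, and}
\begin{equation}
\langle\epsilon^p\rangle=Re^{-p-Z(1)/2+o(1)},\qquad p\le p_c .
\label{main4}
\end{equation}
Thus (\ref{nelkin}) fails below $p_c$, unless the infimum is restricted to $h\le1$.

The proof begins by reducing the steady problem to one equation with no parameter. In terms of the local Reynolds numbers $R_j=U_j/(\nu k_n)$, the steady form of (\ref{tree}) is
\[
\frac14c_jR_{\hat\jmath}^2=R_j\Big(1+\frac12\sum_ic_iR_i\Big).
\]
The bracket is the ratio of total to viscous damping. We look for it as a function $B(x)$ of $x=\ln R_j$. With $\phi(x)=x+\ln B(x)$, a cube with value $x$ then has children with values $x_\omega$, where
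\begin{equation}
x_\omega=\phi^{-1}\big(2x+\ln(c_\omega/4)\big),\qquad
B(x)=1+4\,\overline{c_\omega e^{x_\omega}} .
\label{functional}
\end{equation}

Consider the functions $\ln B$ on the real line with slopes in $[0,2]$ and with $1\le B\le1+\overline{c^2}e^{2x}$. They form a convex set, compact for locally uniform convergence. For any of them, $\phi$ has slopes in $[1,3]$, $x_\omega(x)$ has slopes in $[2/3,2]$, and $e^{x_\omega}\le c_\omega e^{2x}/4$. Hence (\ref{functional}) defines a continuous map of this set into itself. The Schauder--Tychonoff theorem provides a solution $B$. We obtain $U$ by fixing the root value $x_0$ from $f=\nu^2e^{x_0}B(x_0)$ and iterating (\ref{functional}) down the tree.

Energy conservation now shows that every branch is cut off. The dimensionless flux into a cube is $Q(x)=e^{2x}B(x)$, and (\ref{functional}) gives
\begin{equation}
Q(x_\omega)=\frac14c_\omega e^{2x+x_\omega},\qquad
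Q(x)=e^{2x}+16\,\overline{Q(x_\omega)} .
\label{flux}
\end{equation}
As there are eight children, $Q(x_\omega)<Q(x)/2$. Since $\ln Q$ has slopes in $[2,4]$, it follows that $x_\omega\le x-\frac14\ln2$. Combined with $x_\omega\le2x+C$, this makes $e^x$ decay doubly exponentially along any branch once $x<0$.

In the other direction, the eight values $x_\omega$ differ by bounded amounts, so the $Q(x_\omega)$ are comparable with each other. For $x\ge0$ their mean is at least $Q(x)[1-1/B(0)]/16$. Therefore $x_\omega\ge x-L$ for a constant $L$, and $B(x)\ge e^x/C$, when $x\ge0$.

Next we show that viscosity is forgotten at large $x$. Differentiation of (\ref{functional}) gives, almost everywhere,
\[
\phi'(x)=1+\Big(1-\frac1{B(x)}\Big)\sum_\omega\pi_\omega\,\frac2{\phi'(x_\omega)},
\]
where the weights $\pi_\omega\propto c_\omega e^{x_\omega}$ sum to one. Let $\Delta(x)\le\ln2$ be the essential supremum of $|\ln(\phi'/2)|$ on $[x,\infty)$. We have $|\ln[(1+e^y)/2]|\le\frac23|y|$ for $|y|\le\ln2$. Hence $\Delta(x)\le\frac23\Delta(x-L)+Ce^{-x}$ for $x\ge0$, and by iteration $\Delta(x)\le Ce^{-\gamma x}$. Integrating, there is a $\beta>0$ such that
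\begin{equation}
B(x)=\beta e^x\big[1+O(e^{-\gamma x})\big],\qquad
x_\omega=x+\ln\rho_\omega+O(e^{-\gamma x}),\qquad
\frac{dx_\omega}{dx}=1+O(e^{-\gamma x}).
\label{asympt}
\end{equation}
The shifts are indeed $\ln\rho_\omega$, because (\ref{functional}) requires $\beta\rho_\omega^2=c_\omega/4$ and $\beta=4\overline{c\rho}$, that is $\rho_\omega\propto c_\omega^{1/2}$ and $\overline{\rho^3}=1/16$.

Follow a branch from the root, write $x_n$ for its value at level $n$, and let $\tau$ be the first level with $x_\tau<0$. The fluctuating dissipative scale is $2^{-\tau}$. Because $x_n$ decreases by at least a fixed amount per step, the errors in (\ref{asympt}) have a bounded sum. Thus
\begin{equation}
e^{x_n}\asymp e^{x_0}\rho_{\omega_1}\cdots\rho_{\omega_n}\quad(n\le\tau),\qquad e^{x_\tau}\asymp1 .
\label{product}
\end{equation}
The dissipation is $\epsilon=\nu^3Y(x_0)$, where $Y(x_0)=\sum_n16^ne^{2x_n}$. Iteration of (\ref{flux}) gives $\langle Y\rangle=Q$. In our units, therefore, $Q(x_0)=Re^3$ and
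\begin{equation}
x_0=\ln Re-\tfrac13\ln\beta+o(1).
\label{x0}
\end{equation}
Since $\tau\ge x_0/L$, averaging (\ref{product}) gives the structure functions stated in (i).

For stability we adapt the relative energy argument used for a single chain in Ref.~\cite{CF}. Let $D_j=8^{-n}\nu k_n^2U_j^2$ be the steady dissipation in cube $j$, and let $\Pi_j=B(\ln R_j)D_j$ be the flux into it. Then $\Pi_j=D_j+\sum_i\Pi_i$.

Write a solution as $u_j=U_j(1+\xi_j)$. We take its energy inequality to hold, as usual, from $t=0$ and from almost every later time. From it we subtract (\ref{tree}) tested against $U$, which is legitimate because $U$ decays faster than any power of $k_n$. The terms linear in $\xi$ cancel, and in integrated form we obtain
\[
\frac12\frac{d}{dt}\|u-U\|^2\le\sum_{j\ne0}\Pi_j\,\xi_{\hat\jmath}(\xi_j-\xi_{\hat\jmath})-\sum_jD_j\xi_j^2 .
\]
The sums converge at almost every time, since $\Pi_j\le B(x_0)D_j$. Now $\xi_{\hat\jmath}(\xi_j-\xi_{\hat\jmath})\le(\xi_j^2-\xi_{\hat\jmath}^2)/2$, so the first sum is at most $\frac12\sum_jD_j\xi_j^2$. Hence $\|u-U\|^2$ decays at least as $e^{-\nu t}$, which completes (i).

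To prove (ii) we study $A(x)=e^{-qx}\langle Y(x)^p\rangle$ for $p\ne0$, and first show that $A\asymp1$ for $x\ge0$. By (\ref{product}) and the fast decay beyond $\tau$,
\[
Y\asymp16^\tau\Sigma,\qquad
\Sigma=\sum_{l=0}^{\tau}\ \prod_{\tau-l<n\le\tau}(4\rho_{\omega_n})^{-2}\ \ge1 .
\]
Equation (\ref{root}) says precisely that the weights $\mu_\omega=16^p\rho_\omega^q/8$ sum to one. Drawing the labels up to level $\tau$ with these weights, and using (\ref{product}) again, we find $A(x)\asymp\langle\Sigma^p\rangle_\mu$.

Let $\Sigma_l$ be the term of index $l$ in $\Sigma$, set to zero if $l>\tau$. The event $\tau=N+l$ requires $x+\sum_{n\le N+l}\ln\rho_{\omega_n}$ to lie in a fixed bounded interval. The last $l$ labels are independent of the first $N$, and their law does not depend on $N$. Once their values are fixed, at most $C$ values of $N$ can meet the requirement, because every $\ln\rho_\omega$ is below $-\frac13\ln2$. Summing over $N$ gives, for $r>0$,
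\[
\langle\Sigma_l^r\rangle_\mu\le C\lambda_r^{\,l},\qquad
\lambda_r=\sum_\omega\mu_\omega(4\rho_\omega)^{-2r}.
\]
Hence $\langle\Sigma^r\rangle_\mu\le C$ whenever $\lambda_r<1$, by Minkowski's inequality for $r\ge1$ and by subadditivity for $r<1$.

If $p>0$, then $h_0<1$ gives $q>2p$, and so $\lambda_p=\overline{\rho^{q-2p}}<1$. If $p<0$, the derivative of $\lambda_r$ at $r=0$ is $-2(1-h_q)\ln2<0$. Then $\lambda_r<1$ for some $r>0$, and Jensen's inequality gives $1\ge\langle\Sigma^p\rangle_\mu\ge\langle\Sigma^r\rangle_\mu^{p/r}$. In both cases $A\asymp1$.

We also need $A$ to be regular. By (\ref{asympt}), $dx_n/dx_0\le C$ for $n\le\tau$, and $dx_n/dx_0\le C2^{n-\tau}$ afterwards. The doubly exponential decay absorbs the last factor. So $\ln Y(x)$ is Lipschitz for $x\ge0$, uniformly over branches, and $A$ is Lipschitz too.

Separating the root from the rest of the branch gives $Y(x)=e^{2x}+16Y'(x_\omega)$, with $Y'$ an independent copy of $Y$. For $a,b>0$ and $0<\delta\le1$,
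\[
|(a+b)^p-b^p|\le C\big(a^\delta b^{p-\delta}+a^p\,\mathbf 1\{p>0\}\big),
\]
as one sees by treating $a\le b$ and $a>b$ separately. Take $a=e^{2x}$, $b=16Y'(x_\omega)$, and $\delta$ so small that the exponent $h$ stays below one at all orders in $[p-\delta,p]$. By the bound just proved, applied at order $p-\delta$, the first term has average $O(e^{[2\delta+q(p-\delta)]x})$. Since $dq/dp=4/(1+h_q)>2$, this is $O(e^{(q-\gamma)x})$. So is the second term, as $2p<q$ for $p>0$. Finally, (\ref{asympt}) and the Lipschitz bound let us replace $x_\omega$ by $x+\ln\rho_\omega$. The result is the renewal equation
\begin{equation}
A(x)=\sum_\omega\mu_\omega A(x+\ln\rho_\omega)+O(e^{-\gamma x}).
\label{renewal}
\end{equation}

Set $A$ to zero on $x<0$. The source term in (\ref{renewal}) is then piecewise continuous and exponentially decaying, and hence directly Riemann integrable. For such a source, the renewal theorem \cite{Feller} states that $A(x)$ converges as $x\to\infty$ if the steps $\ln\rho_\omega$ are not multiples of a common number. If they are, and $s$ is the largest such number, it states that $A(x+Ns)$ converges for every $x$ as the integer $N\to\infty$. The Lipschitz bound makes this convergence uniform over a period, and the limit is positive because $A\asymp1$. Since $\langle\epsilon^p\rangle=\nu^{3p}e^{qx_0}A(x_0)$, inserting (\ref{x0}) proves (\ref{main3}).

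For (iii), note that $h_q$ increases to $-\log_2(2\min_\omega\rho_\omega)$ as $q\to-\infty$, strictly so unless all couplings are equal. It therefore reaches one exactly when some $m_\omega<1/4$. Take $p\le p_c<p'<p''<0$. The root alone gives $\epsilon\ge1/(CRe)$ everywhere, so that
\[
\langle\epsilon^p\rangle\le CRe^{p'-p}\langle\epsilon^{p'}\rangle .
\]
Conversely, $\ln\langle\epsilon^p\rangle$ is convex in $p$, and so lies above the line through its values at $p'$ and $p''$. We apply (ii) at these two orders and let both tend to $p_c$, where $d\theta_p/dp=3-4/(1+h_q)=1$. Both bounds give the exponent $-\theta_{p_c}+p_c-p$. By (\ref{root}), $\theta_{p_c}-p_c=Z(1)/2$, and (\ref{main4}) follows.

As an example, choose the couplings so that four children have $m=7/5$ and four have $m=3/5$. Then (\ref{zeta}) gives the exponents of the binomial model fitted to experiments by Meneveau and Sreenivasan \cite{MS}. The numbers $\ln(7/80)$ and $\ln(3/80)$ are incommensurable, and both values of $m$ exceed $1/4$. Hence $\langle\epsilon^p\rangle Re^{\theta_p}$ tends to a positive constant for every real $p$. There is no logarithmic correction, in agreement with the argument given for multiplicative cascades in Ref.~\cite{FMMY}. Since $\zeta_q$ is strictly concave, the comparison of slopes made above shows that (\ref{fixed}) is false here at every positive order except $p=1$.

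In conclusion, the fluctuating dissipative scale need not be postulated in these shell models, because it follows from their equations of motion. In the Sabra model it fixes the distribution of the dissipation above the level $w_0$, up to a universal factor. The law observed in Ref.~\cite{BCR} for $p\le2.5$ is then a consequence of inertial range scaling at every positive order, and the alternative with a fixed scale is excluded. In the hierarchical model, where intermittency is steady and is generated by the unequal couplings, the law holds unconditionally, and the form of its prefactor and its range of validity are known exactly. A proof of inertial range scaling for the chaotic Sabra dynamics is not given here, nor do our arguments extend as they stand to the Navier--Stokes equations.

\end{document}
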